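\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\lm}{lm}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{MainThm}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The uniform bound on multigraded regularity]{A short proof of
the uniform bound on multigraded regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


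\begin{abstract}
We give a short proof of the theorem of Maclagan and Smith that bounds
the multigraded regularity of a subscheme of a smooth projective toric
variety in terms of its Hilbert polynomial.  The proof repeats one
elementary step, which splits off the coordinate ring of an orbit
closure from an associated graded module.  It does not use Stanley
filtrations.  On projective space, the same step produces Gotzmann's
binomial expansion and his regularity bound at the same time.
\end{abstract}

\maketitle

%%---------------------------------------------------------------
\section{Introduction}

The construction of a Hilbert scheme depends on knowing that the
Hilbert polynomial of a subscheme limits the degrees in which its
cohomology can be nonzero.  On projective space, the optimal statement
of this kind is Gotzmann's regularity theorem \cite{Got}.  Maclagan
and Smith introduced a multigraded form of Castelnuovo--Mumford
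regularity in \cite{MS1}, and in \cite{MS2} they extended Gotzmann's
theorem to every smooth projective toric variety $X$.

The purpose of this paper is to give a simpler proof of their theorem,
with the same hypotheses and the same bound.

The proofs of Gotzmann \cite{Got} and Green \cite{Gre} depend on
estimates for Hilbert functions that are special to the standard
grading.  The argument of \cite{MS2}, which is also presented in
\cite{Boe}, passes instead to a monomial ideal and splits it
recursively, one variable at a time.  It shows that a depth-first
traversal of the resulting binary tree gives a Stanley filtration.  It
then refines the rule for choosing the variable, analyzes the
ancestors of each leaf, and compares the result with an algorithm that
enumerates saturated monomial ideals.

Our approach is to allow modules with several generators.  We may then
replace a module by an associated graded module whenever we like,
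because this preserves the Hilbert polynomial and cannot decrease
cohomology.  After such a replacement, the coordinate ring of any
chosen component of the support is a direct summand.  We remove it and
continue with the complement.  The components can therefore be taken
in the order that the Hilbert polynomial calls for, from largest to
smallest, and each removal raises the total degrees of the generators
by at most one.  This observation (Lemma~\ref{l:peel}) and its
iteration (Algorithm~\ref{a:peel}) replace all of the combinatorics
just described.

\begin{example}
The ideal $J = \langle x_1,x_2 \rangle \cap \langle x_3,x_4 \rangle$
in $S = \Bbbk[x_1,\dotsc,x_4]$ defines two skew lines in $\PP^3$.
Removing the quotient $S/\langle x_1,x_2\rangle$ from $S/J$ leaves the
module $\langle x_1,x_2 \rangle/J$.  The submodule generated by $x_1$
gives this module a filtration with associated graded module
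\[
\bigl(S/\langle x_3,x_4 \rangle\bigr)(-1) \oplus
\bigl(S/\langle x_1,x_3,x_4 \rangle\bigr)(-1) \, .
\]
We now remove the second line, and after it the point.  It follows
that $S/J$ has Hilbert polynomial $(t+1)+t+1$ and is $1$-regular.  The
three pieces cannot be removed in this order as successive quotients
of $S/J$ itself, since $\langle x_1,x_3,x_4 \rangle$ is not an
associated prime of $J$.
\end{example}

To state the theorem, let $S = \Bbbk[x_1,\dotsc,x_n]$ be the Cox ring
of $X$, with irrelevant ideal $B$ and $\deg(x_\ell) = \bm{a}_\ell \in
\Pic(X)$.  Let $\Delta$ be the fan of $X$, viewed as a simplicial
complex, and let $\K$ be the semigroup of nef classes.  For $F \in
\Delta$, put $R_F = S/\langle x_\ell : \ell \in F \rangle$.  The
Gotzmann number of a multigraded Hilbert polynomial is recalled in
Definition~\ref{d:gotzmann}.

\begin{MainThm}[Maclagan--Smith]
Suppose that $I \subseteq S$ is a $B$-saturated homogeneous ideal and
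that the Hilbert polynomial of $S/I$ has Gotzmann number $m$.  For
every $\bm{c} \in \bigcap_{\ell=1}^{n} (\bm{a}_\ell + \K)$, we have
\[
\bigcap_{F \in \Delta} \bigl( (m-1)\bm{c} + \reg(R_F) \bigr)
\subseteq \reg(S/I) \, .
\]
\end{MainThm}

This is Theorem~4.11 of \cite{MS2}, where $R_F$ is written $S_\sigma$
with $\sigma$ the complement of $F$.  We assume no result from
\cite{MS1} or \cite{MS2}, but we keep several ideas of \cite{MS2}: the
passage to an initial ideal, the comparison with the rings $R_F$
through exact sequences, and the preference for the least available
face.  Filtering a module by its generators is a textbook device.
Trading a generator for its multiples by certain variables resembles
the expansion of strongly stable ideals; see \cite{MN}.  For the
standard grading, decompositions with one piece in each successive
degree go back to Dub\'e \cite{Dub}, and Gotzmann's theorem has been
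extended to modules by Dellaca \cite{Del}, using hyperplane sections,
and by Nagel \cite{Nag}, using Dub\'e's decompositions.

Section~\ref{s:background} fixes notation, defines the Gotzmann
number, and reduces the problem to monomial ideals.
Section~\ref{s:peel} contains the main construction, and
Section~\ref{s:bound} deduces the theorem.  In
Section~\ref{s:standard}, a small change to the construction gives
Gotzmann's original theorem.

%%---------------------------------------------------------------
\section{Multigraded Regularity and Gotzmann Numbers}
\label{s:background}

This section collects the definitions in the theorem and the general
facts that we use.  Let $X$ be a smooth projective toric variety of
dimension $d \geq 1$ over a field $\Bbbk$.  We regard its fan as a
simplicial complex $\Delta$ on $[n] = \{1,\dotsc,n\}$, including the
empty face.  The Cox ring $S$ is graded by $\Pic(X) \cong \ZZ^r$, and
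$B = \langle \prod_{\ell \notin F} x_\ell : F \in \Delta \rangle$.
For $\bm{u} \in \NN^n$, the monomial $\bm{x}^{\bm{u}}$ has degree
$A\bm{u} = \sum_\ell u_\ell \bm{a}_\ell$ and total degree $|\bm{u}| =
\sum_\ell u_\ell$.  The standard basis of $\ZZ^n$ is $\bm{e}_1,
\dotsc, \bm{e}_n$.  The nef cone is full-dimensional, so we may choose
a basis $D_1,\dotsc,D_r$ of $\Pic(X)$ inside $\K$.  We use these
coordinates throughout.

For $F \subseteq [n]$, set $\pp_F = \langle x_\ell : \ell \in F
\rangle$ and $R_F = S/\pp_F$.  If $F \in \Delta$, then $\pp_F$ defines
an orbit closure $V_F$ of dimension $d-|F|$.  If $F \notin \Delta$,
then $\pp_F \supseteq B$.  All ideals are homogeneous, and all modules
are graded and finitely generated.  We write
\[
h^i(M,\bm{p}) = \dim_\Bbbk H^i_B(M)_{\bm{p}}
\qquad \text{for $\bm{p} \in \ZZ^r$.}
\]

\begin{definition}[\cite{MS1}] \label{d:reg}
Let $\mathcal{C}$ be the minimal generating set of the semigroup $\K$.
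Put $Z_0 = \mathcal{C} + \K$.  For $i \geq 1$, let $Z_i$ be the union
of the sets $-\bm{b} + \K$, where $\bm{b}$ runs over the sums of $i-1$
elements of $\mathcal{C}$, with repetition allowed.  A module $M$ is
\emph{$\bm{k}$-regular} if $h^i(M,\bm{p}) = 0$ for all $i \geq 0$ and
all $\bm{p} \in \bm{k} + Z_i$.  The set of these $\bm{k}$ is
$\reg(M)$.
\end{definition}

Since $Z_i + \K \subseteq Z_i$, we have $\reg(M) + \K \subseteq
\reg(M)$.  We need three standard facts, in which $\widetilde{M}$
denotes the sheaf on $X$ associated to $M$.

\begin{enumerate}
\item[(S1)] We have $S_{\bm{p}} = H^0(X,\OO_X(\bm{p}))$.  The space
$H^1_B(M)_{\bm{p}}$ is the cokernel of $M_{\bm{p}} \to
H^0(X,\widetilde{M}(\bm{p}))$, and $H^i_B(M)_{\bm{p}} \cong
H^{i-1}(X,\widetilde{M}(\bm{p}))$ for $i \geq 2$.  See \cite{Cox} and
\cite[\S2]{EMS}.

\item[(S2)] The function $P_M(\bm{t}) = \chi(\widetilde{M}(\bm{t}))$
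is a polynomial \cite[Chapter~I]{Kle}, called the \emph{Hilbert
polynomial} of $M$.  It is the unique polynomial that equals
$\dim_\Bbbk M_{\bm{t}}$ on some translate of $\K$.  For $M=S$, this
equality follows from the vanishing of the higher cohomology of nef
line bundles on $X$; see \cite[\S3.5]{Ful} and \cite{Mus}.  A finite
free resolution gives the general case.

\item[(S3)] For $F \in \Delta$, the polynomial $P_F := P_{R_F}$ has
degree $q = d-|F|$, and its part of degree $q$ is the intersection
number $\frac{1}{q!}(t_1D_1 + \dotsb + t_rD_r)^q \cdot V_F$.  This form
has nonnegative coefficients because $D_1,\dotsc,D_r$ are nef.  See
\cite{Kle}.
\end{enumerate}

Fix a monomial order on $\mathbb{Q}[t_1,\dotsc,t_r]$ that refines
total degree, and write $\lm$ for the leading monomial.  By (S3), each
$P_F$ has a positive leading coefficient.  Translating $\bm{t}$ does
not change the leading term of a polynomial.  Following \cite{MS2},
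fix any total order $\prec$ on $\Delta$ such that
\begin{equation} \label{e:order}
F \preceq G \quad \Longrightarrow \quad \lm(P_F) \geq \lm(P_G) \, .
\end{equation}
In particular, every proper subset of a face precedes that face.

\begin{definition} \label{d:gotzmann}
Let $P$ be a nonzero polynomial.  A \emph{representation} of $P$ is a
sequence of distinct pairs $(\bm{u}_1,F_1), \dotsc, (\bm{u}_s,F_s)$ in
$\NN^n \times \Delta$ with the following properties, where
$Q_j(\bm{t}) = P(\bm{t}) - \sum_{k \leq j} P_{F_k}(\bm{t} -
A\bm{u}_k)$.
\begin{enumerate}
\item[(R1)] We have $\bm{u}_1 = \bm{0}$.  For each $j > 1$, there are
$k<j$ and $\ell \in F_k$ such that $F_k \preceq F_j$ and $\bm{u}_j =
\bm{u}_k + \bm{e}_\ell$.
\item[(R2)] We have $Q_s = 0$.  For $1 \leq j \leq s$, the polynomial
$Q_{j-1}$ has a positive leading coefficient and $\lm(Q_{j-1}) =
\lm(P_{F_j})$.
\item[(R3)] The ideal $L = \bigcap_{j=1}^{s} \langle
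x_\ell^{u_{j,\ell}+1} : \ell \in F_j \rangle$ satisfies $P_{S/L} = P$.
\end{enumerate}
The \emph{Gotzmann number} of $P$ is the greatest length of a
representation of $P$.  The Gotzmann number of the zero polynomial is
$0$.
\end{definition}

\begin{remark}
Definition~4.10 of \cite{MS2} describes this number through
Algorithm~4.7 of that paper.  Step~1 of the algorithm makes our choice
of coordinates, Step~3 builds the sequences satisfying (R1) and (R2),
and Step~5 tests (R3).  (The translation by $A\bm{u}_k$ is not printed
in Step~3, but it is intended; see Example~4.9 there.)  By requiring
both (R3) and distinctness, we have taken the most restrictive reading
of that definition.  Our proof applies equally to any larger value of
$m$, so it covers the other readings too.
\end{remark}

The Gotzmann number is finite, for the reason given in \cite{MS2}.  By
(R1), an initial segment of a representation can be extended by one
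pair in only finitely many ways.  By (R2), each extension either makes
the remainder zero, or lowers its leading monomial, or lowers its
positive leading coefficient by at least a fixed positive amount.
Hence there is no infinite chain of extensions, and K\"onig's lemma
shows that $P$ has finitely many representations.

We close the section with the usual reduction to monomial ideals.

\begin{lemma} \label{l:initial}
If $J = \initial(I)$ for some monomial order on $S$, then $P_{S/I} =
P_{S/J}$, and $h^i(S/I,\bm{p}) \leq h^i(S/J,\bm{p})$ for all $i \geq
1$ and all $\bm{p} \in \ZZ^r$.
\end{lemma}

\begin{proof}
The monomials outside $J$ form a basis of both quotients, so the
Hilbert polynomials agree.  If an ideal $I$ defines the subscheme $Y
\subseteq X$, then (S1) gives
\begin{align*}
h^1(S/I,\bm{p}) &= \dim H^0(\OO_Y(\bm{p})) +
\dim H^0(\mathcal{I}_Y(\bm{p})) - \dim S_{\bm{p}} \, , \\
h^i(S/I,\bm{p}) &= \dim H^{i-1}(\OO_Y(\bm{p}))
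\qquad \text{for $i \geq 2$.}
\end{align*}
Homogenize $I$ with respect to an integer weight vector whose initial
ideal is $J$.  This gives a $\ZZ^r$-graded quotient of $S[z]$, with
$\deg(z) = \bm{0}$, that is flat over $\Bbbk[z]$
\cite[\S15.8]{Eis}.  Its fiber at $z=0$ is $S/J$.  Its generic fiber
comes from $S/I$ by extending the field and rescaling the variables,
and neither operation changes the numbers $h^i$.  The structure sheaf
and the ideal sheaf of the corresponding subscheme of $X \times
\mathbb{A}^1$ are flat over $\mathbb{A}^1$.  For a flat coherent sheaf
in a projective family, the dimensions of the cohomology groups of the
fibers are upper semicontinuous \cite[Theorem~III.12.8]{Har}.  Thus no
cohomology dimension on the right decreases when we pass from the
generic fiber to $z=0$.
\end{proof}

%%---------------------------------------------------------------
\section{Associated Graded Modules and Peeling} \label{s:peel}

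This section contains the core of the proof.  We call a module
\emph{finely graded} if it is $\ZZ^n$-graded, with $x_\ell$ in degree
$\bm{e}_\ell$.  Such a module is also $\ZZ^r$-graded, by way of $A$.
Its annihilator is a monomial ideal, so its minimal primes have the
form $\pp_F$ with $F \subseteq [n]$.

By an \emph{associated graded module} of $M$, we mean the direct sum
$N$ of the successive quotients in a finite filtration of $M$ by
finely graded submodules.  The modules $M$ and $N$ have the same fine
Hilbert function, the same support in $\operatorname{Spec} S$, and the
same length at each minimal prime.  The long exact sequence of local
cohomology gives
\begin{equation} \label{e:subadditive}
h^i(M,\bm{p}) \leq h^i(N,\bm{p}) \qquad \text{for all $i$ and
$\bm{p}$.}
\end{equation}
In what follows, generators are allowed to be redundant or zero.

\begin{lemma} \label{l:peel}
Let $M$ be a finely graded module with generators of degrees
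$\bm{v}_1, \dotsc, \bm{v}_b$, and suppose that $\pp_F \in \Supp M$.
For some index $k$, the module $M$ has an associated graded module
\[
R_F(-\bm{v}_k) \oplus M' \, ,
\]
where $M'$ has generators of degrees $\bm{v}_j$ for $j \neq k$ and
$\bm{v}_k + \bm{e}_\ell$ for $\ell \in F$.
\end{lemma}

\begin{proof}
Call the generators $g_1,\dotsc,g_b$, and filter $M$ by the submodules
$N_j = Sg_1 + \dotsb + Sg_j$.  Each quotient $N_j/N_{j-1}$ has the
form $(S/J_j)(-\bm{v}_j)$ for a monomial ideal $J_j$.  Since $\pp_F
\in \Supp M$, we have $J_k \subseteq \pp_F$ for some $k$.  Insert
$N_{k-1} + \pp_F g_k$ into the filtration.  This replaces the $k$th
quotient by $R_F(-\bm{v}_k)$ and $(\pp_F/J_k)(-\bm{v}_k)$, and the
latter is generated by the $x_\ell$ with $\ell \in F$.
\end{proof}

We apply the lemma repeatedly, always with the least face available.

\begin{algorithm} \label{a:peel}
The input is a monomial ideal $J \subseteq S$.
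\begin{enumerate}
\item (Initialize) Let $M = S/J$, with one generator of degree
$\bm{0}$.
\item (Choose face) Let $F$ be the $\prec$-least face of $\Delta$ with
$\pp_F \in \Supp M$.  If there is no such face, stop.
\item (Peel) Apply Lemma~\ref{l:peel} and record the pair
$(\bm{v}_k,F)$.  Replace $M$ by $M'$, with the generators given by the
lemma, and return to Step~2.
\end{enumerate}
The algorithm stops, and the recorded pairs $(\bm{u}_1,F_1), \dotsc,
(\bm{u}_s,F_s)$ have the following properties.
\begin{enumerate}
\item[(a)] The faces satisfy $F_1 \preceq \dotsb \preceq F_s$.
\item[(b)] We have $\bm{u}_1 = \bm{0}$, and each $\bm{u}_j$ with $j>1$
equals $\bm{u}_k + \bm{e}_\ell$ for some $k<j$ and $\ell \in F_k$.  In
particular, $|\bm{u}_j| \leq j-1$.
\item[(c)] The modules $S/J$ and $T \oplus \bigoplus_j
R_{F_j}(-\bm{u}_j)$ have the same fine Hilbert function, for some $T$
that is annihilated by a power of $B$.  In particular,
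$P_{S/J}(\bm{t}) = \sum_j P_{F_j}(\bm{t} - A\bm{u}_j)$.
\item[(d)] We have $h^i(S/J,\bm{p}) \leq \sum_j h^i(R_{F_j}, \bm{p} -
A\bm{u}_j)$ for all $i \geq 1$ and all $\bm{p}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Correctness]
The inclusion $\Supp M' \subseteq \Supp M$ gives (a).  The prime
$\pp_F$ chosen in Step~2 is minimal in $\Supp M$, because the proper
subsets of $F$ are earlier faces.  Hence $M_{\pp_F}$ has finite
length, and Step~3 lowers this length by one.  Each face is therefore
chosen only finitely many times, and the algorithm stops.

The first pass removes the original generator, and the $k$th pass
creates only generators of degrees $\bm{u}_k + \bm{e}_\ell$ with $\ell
\in F_k$.  This gives (b).

Let $T$ be the final value of $M$.  Its minimal primes have the form
$\pp_G$ with $G \notin \Delta$, so they contain $B$.  Thus a power of
$B$ annihilates $T$, which implies that $P_T = 0$ and $H^i_B(T) = 0$
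for $i \geq 1$.  Applying the equality of Hilbert functions and the
inequality \eqref{e:subadditive} at each pass gives (c) and (d).
\end{proof}

%%---------------------------------------------------------------
\section{The Bound on Regularity} \label{s:bound}

Properties (b) and (d) bound the regularity in terms of the number $s$
of recorded pairs.  To prove the theorem, we first check that $s$ is
at most the Gotzmann number.

\begin{lemma} \label{l:representation}
If $s \geq 1$, then the output of Algorithm~\ref{a:peel} is a
representation of $P = P_{S/J}$.
\end{lemma}

\begin{proof}
Condition (R1) follows from (a) and (b).  By (c), we have
$Q_{j-1}(\bm{t}) = \sum_{k \geq j} P_{F_k}(\bm{t} - A\bm{u}_k)$ and
$Q_s = 0$.  The summands have positive leading coefficients, and their
leading monomials weakly decrease by (a) and \eqref{e:order}.  This
gives (R2).

Let $C_j$ be the set of monomials in $\bm{x}^{\bm{u}_j}\,\Bbbk[x_\ell
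: \ell \notin F_j]$.  The fine Hilbert function of $S/J$ takes only
the values $0$ and $1$, so (c) shows that the sets $C_j$ are disjoint
from one another and from $J$.  In particular, the pairs are distinct.
The monomials outside the ideal $L$ in (R3) are exactly the divisors
of elements of $\bigcup_j C_j$.  None of these lies in $J$, so
\[
\sum_{j=1}^{s} \dim_\Bbbk (R_{F_j})_{\bm{t} - A\bm{u}_j}
\;\leq\; \dim_\Bbbk (S/L)_{\bm{t}}
\;\leq\; \dim_\Bbbk (S/J)_{\bm{t}} \, .
\]
By (S2) and (c), both outer terms equal $P(\bm{t})$ on a translate of
$\K$.  Therefore $P_{S/L} = P$.
\end{proof}

\begin{theorem} \label{t:main}
Suppose that $I \subseteq S$ is a $B$-saturated homogeneous ideal and
that the Hilbert polynomial of $S/I$ has Gotzmann number $m$.  For
every $\bm{c} \in \bigcap_{\ell=1}^{n} (\bm{a}_\ell + \K)$, we have
\[
\bigcap_{F \in \Delta} \bigl( (m-1)\bm{c} + \reg(R_F) \bigr)
\subseteq \reg(S/I) \, .
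\]
\end{theorem}

\begin{proof}
Run Algorithm~\ref{a:peel} on $J = \initial(I)$.
Lemmas~\ref{l:initial} and~\ref{l:representation} show that $s \leq
m$, so $|\bm{u}_j| \leq m-1$ for all $j$.  Lemma~\ref{l:initial} and
(d) give
\begin{equation} \label{e:cohomology}
h^i(S/I,\bm{p}) \leq \sum_{j=1}^{s} h^i(R_{F_j}, \bm{p} - A\bm{u}_j)
\qquad \text{for all $i \geq 1$ and all $\bm{p}$.}
\end{equation}

The class $\bm{c}$ is nef.  Indeed, some monomial $\bm{x}^{\bm{w}}
\neq 1$ has ample degree, and $|\bm{w}|\,\bm{c} = A\bm{w} + \sum_\ell
w_\ell (\bm{c} - \bm{a}_\ell)$ is a sum of nef classes.  Consequently,
\[
(m-1)\bm{c} - A\bm{u}_j = (m-1-|\bm{u}_j|)\,\bm{c} +
\sum_{\ell=1}^{n} u_{j,\ell}\,(\bm{c} - \bm{a}_\ell) \in \K \, .
\]
If $\bm{k}$ lies in the intersection in the statement, it follows that
$\bm{k} - A\bm{u}_j \in \reg(R_{F_j}) + \K \subseteq \reg(R_{F_j})$
for every $j$.  The right side of \eqref{e:cohomology} then vanishes
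for all $i \geq 1$ and all $\bm{p} \in \bm{k} + Z_i$.  Finally,
$H^0_B(S/I) = 0$ because $I$ is $B$-saturated.  Hence $S/I$ is
$\bm{k}$-regular.
\end{proof}

\begin{remark}
Theorem~4.1 of \cite{MS2}, which bounds the regularity of a single
monomial ideal, is not needed above, but it also follows from
\eqref{e:subadditive}.  A Stanley filtration gives an associated
graded module of the form $\bigoplus_j R_{F_j}(-\bm{u}_j)$ with $F_j
\subseteq [n]$, and the summands with $F_j \notin \Delta$ contribute
only to $H^0_B$.
\end{remark}

%%---------------------------------------------------------------
\section{A Direct Proof of Gotzmann's Regularity Theorem}
\label{s:standard}

In \cite{MS2}, the classical theorem is recovered through an
additional lemma on the longest binomial expansion of a polynomial.
Peeling makes that lemma unnecessary, because we can arrange for the
$j$th piece to be generated in degree exactly $j-1$.  In this section,
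$X = \PP^d$ and $B = \langle x_1,\dotsc,x_{d+1} \rangle$.  For a face
$F$ with $q = d-|F|$, the ring $R_F$ is a standard graded polynomial
ring in $q+1$ variables.  It is $0$-regular, and $P_F(t) =
\binom{t+q}{q}$.

\begin{theorem}[\cite{Got}]
If $I \subsetneq S$ is a $B$-saturated homogeneous ideal, then there
is a unique sequence of integers $q_1 \geq \dotsb \geq q_s \geq 0$
such that
\[
P_{S/I}(t) = \sum_{j=1}^{s} \binom{t+q_j-(j-1)}{q_j} \, ,
\]
and $S/I$ is $(s-1)$-regular.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{a:peel} on $\initial(I)$ with one change: at the
end of the $j$th pass, continue with the submodule $M'_{\geq j}$
spanned by the elements of $M'$ of total degree at least $j$.  If $M$
is generated in total degree $j-1$, then $M'$ is generated in total
degrees $j-1$ and $j$, so we may choose generators of $M'_{\geq j}$ in
total degree $j$.  By induction, $|\bm{u}_j| = j-1$ for all $j$.

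The quotient $M'/M'_{\geq j}$ has finite length.  Hence truncation
changes neither the Hilbert polynomial nor the localizations at the
primes $\pp_F$ with $F \in \Delta$, and the map $H^i_B(M'_{\geq j})
\to H^i_B(M')$ is surjective for $i \geq 1$.  The proofs of
termination, of (a), of the polynomial identity in (c), and of (d)
therefore still apply.  With $q_j = d-|F_j|$, the identity in (c) is
the required expansion.  Since each $R_{F_j}(-j+1)$ is
$(s-1)$-regular and $H^0_B(S/I)=0$, property (d) and
Lemma~\ref{l:initial} show that $S/I$ is $(s-1)$-regular.  For
uniqueness, observe that $q_j$ must be the degree of the polynomial
left after subtracting the first $j-1$ terms, and that the expansion
ends exactly when this polynomial is zero.
\end{proof}

%%---------------------------------------------------------------
\end{document}
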